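\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{paralist}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\SNT}{SNT}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hur}{hur}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Loop spaces and their Postnikov sections]
{Loop spaces of finite complexes are determined by their Postnikov sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve J.~H.~C.~Whitehead's problem on spaces of the same $n$-type for loop spaces of finite complexes. If $K$ is a simply connected finite complex, then a CW complex with the same $n$-type as $\Omega K$ for all $n$ is homotopy equivalent to $\Omega K$. No localization and no hypothesis on the rational homotopy of $K$ are needed. The same holds for the iterated loop spaces $\Omega^k_0K$, for their $l$-fold suspensions with $l\geq k$, and for the suspension of the free loop space of $K$. In each case we prove that a subgroup of finite index of the self-equivalences of every Postnikov section is realized by self-equivalences of the whole space.
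\end{abstract}

\maketitle

\renewcommand{\contentsname}{Table of Contents.}
\tableofcontents

\section*{Introduction.}

A connected CW complex $X$ can be recovered from its Postnikov sections $X^{(n)}$ together with the maps between them. J.~H.~C.~Whitehead asked whether the maps may be forgotten: if $Y^{(n)}\simeq X^{(n)}$ for every $n$, is $Y$ homotopy equivalent to $X$? The set of homotopy types of such spaces $Y$ is denoted by $\SNT(X)$, and we write $\SNT(X)=\ast$ when the answer is affirmative. This is the case if $X$ has finite dimension. In general the answer is negative (\cite{A}), even for spaces of finite type (\cite{G}), and Wilkerson identified $\SNT(X)$ with a non-abelian $\lim^1$ of groups of self-equivalences (\cite{W}). The problem is thus to decide which infinite dimensional spaces are determined by their Postnikov sections.

McGibbon and M{\o}ller turned this into a realization problem for self-equivalences, for spaces that are rationally $H$-spaces (\cite{MM1}) or wedges of spheres (\cite{MM2}). Their criteria have been verified for particular spaces, such as the suspension of the infinite quaternionic projective space (\cite{Le}). Being a loop space is not enough: Shitanda constructed uncountable families of iterated loop spaces of infinite complexes with the same $n$-type for all $n$ (\cite{Sh}). To our knowledge, the problem has remained open for the loop space of a general simply connected finite complex. Denoting by $\Omega^k_0K$ the component of the constant map in $\Omega^kK$, we solve it in the following form.\\[0.2cm]
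\textbf{Theorem \ref{mainLoops}.}
\textit{Let $K$ be a connected finite complex with finite fundamental group, and let $k\geq 1$. Then $\SNT(\Omega^k_0K)=\ast$. Moreover, $\SNT(\Sigma^l\Omega^k_0K)=\ast$ for every $l\geq k$.}\\[0.2cm]
For suspensions, the loop space may be replaced by a free loop space, a homotopy fibre, or any other homotopy pullback of finite complexes over a simply connected base.\\[0.2cm]
\textbf{Theorem \ref{mainPullbacks}.}
\textit{Let $E\rightarrow K\leftarrow E'$ be maps of finite complexes, with $K$ simply connected, and let $X$ be a component of their homotopy pullback. Then $\SNT(\Sigma^lX)=\ast$ for every $l\geq 1$.}\\[0.2cm]
The condition $l\geq k$ cannot be dropped from the first theorem, and the second one fails if $\Sigma^lX$ is replaced by $\Omega X$ (see Proposition \ref{examples}).

To build self-equivalences of $\Omega K$ we need maps from $\Omega K$ to spheres and to loop spaces of spheres. The closest earlier work on such maps is due to Iriye (\cite{I}). In response to a question of McGibbon, he constructed a rational equivalence from $\Omega K$ to a product of spheres and loop spaces of spheres in two cases: when $K$ has finitely many non-zero rational homotopy groups, and after localization at a prime. Our problem involves all primes at once and an arbitrary $K$. We obtain the required maps from the following property of homotopy pullbacks.\\[0.2cm]
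\textbf{Theorem \ref{finiteTargets}.}
\textit{Let $M$ be the homotopy pullback of maps of finite complexes $E\rightarrow K\leftarrow E'$, with $K$ simply connected. For each $n$ there is a map from $\Sigma(M_+)$ to a finite complex which is surjective on $\widetilde{H}^i(-;A)$, for all $i\leq n$ and all abelian groups $A$.}\\[0.2cm]
Its proof rests on the description of a homotopy colimit as the geometric realization of a simplicial replacement (\cite{BK}, \cite{R}). On connective spectra the functor $\Omega^\infty$ does not preserve homotopy colimits. It does preserve geometric realizations, and it takes finite sums to finite products. This is enough to approximate certain bundles of infinite loop spaces over $K$ by fibrations with finite fibres.

In section \ref{sectionRealization} we use the resulting maps to realize self-equivalences of Postnikov sections. The main point there is to ensure that a self-map prescribed in low degrees is an equivalence in all degrees. For a loop space we achieve this by transferring the question to a finite product of loop spaces of spheres, whose cohomology has no torsion.

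\section{Preliminaries.}

\subsection{Conventions.}\mbox{}\\[0.2cm]
\indent All spaces have the homotopy type of CW complexes, and a \textit{finite complex} is a space with the homotopy type of a finite one. Connected spaces are given a base point. We denote by $[X,Y]$ the set of pointed homotopy classes of maps, and by $\Aut(X)\subset [X,X]$ the group of self-equivalences. A connected simple space is of \textit{finite type} if its homotopy groups, or equivalently its homology groups, are finitely generated. The Hurewicz homomorphism is written $\hur$, and $M_+$ is $M$ with a disjoint base point.

The map $p:X\rightarrow X^{(n)}$ to the $n$-th Postnikov section is an isomorphism on homotopy and on homology in degrees $\leq n$. Composition with $p$ is a bijection
\begin{equation}\label{bijection}
[X^{(n)},X^{(n)}]\longrightarrow [X,X^{(n)}].
\end{equation}

\begin{lemma}\label{hopfian}
Let $X$ be simply connected and of finite type. A self-map of $X^{(n)}$ which is an isomorphism on integral homology in degrees $\leq n$ is an equivalence.
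\end{lemma}

\begin{proof}
By Whitehead's theorem the map is bijective on $\pi_i$ for $i<n$, and surjective on $\pi_n$. A surjective endomorphism of a finitely generated abelian group is bijective.
\end{proof}

\subsection{The finite index condition.}

\begin{defi}
A connected space $X$ satisfies the \textit{finite index condition} if the image of $\Aut(X)\rightarrow\Aut(X^{(n)})$ has finite index for every $n$.
\end{defi}

This condition is due to McGibbon and M{\o}ller, who proved the following criterion.

\begin{thm}\label{MM}\emph{(\cite{MM1}, \cite{MM2})}
Let $X$ be a simply connected space of finite type, with the rational homotopy type of an $H$-space or of a wedge of spheres. Then $\SNT(X)=\ast$ if and only if $X$ satisfies the finite index condition.
\end{thm}

We use Theorem \ref{MM} only for the examples at the end of the paper. Our positive results need just its elementary implication, but for spaces that may not be simply connected, so we include the argument.

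\begin{lemma}\label{criterion}
If $X$ satisfies the finite index condition, then $\SNT(X)=\ast$.
\end{lemma}

\begin{proof}
Assume that $Y^{(n)}\simeq X^{(n)}$ for all $n$, and let $I_n\subset[Y^{(n)},X^{(n)}]$ be the set of equivalences. It is non-empty, and $\Aut(X^{(n)})$ acts on it freely and transitively. Hence $\Aut(X)$ has finitely many orbits on $I_n$. The images of the maps $I_m\rightarrow I_n$, for $m\geq n$, form a decreasing sequence of non-empty unions of orbits, so they stabilize at a non-empty subset $I'_n$. The maps $I'_{n+1}\rightarrow I'_n$ are surjective, and therefore $\lim_n I_n$ is not empty.

An element of this limit gives maps $Y\rightarrow X^{(n)}$ that are compatible up to homotopy. Since $X$ is the homotopy limit of its Postnikov tower, they are induced by a map $Y\rightarrow X$. This map is an isomorphism on all homotopy groups.
\end{proof}

\subsection{Rational cohomology.}\mbox{}\\[0.2cm]
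\indent We need three classical facts.
\begin{compactitem}
\item[\textbf{(R1)}] Let $X$ be a connected loop space of finite type. Then $H^*(X;\QQ)$ is a free graded commutative algebra. For $j\geq 1$, the map $H^j(X;\QQ)\rightarrow\Hom(\pi_jX,\QQ)$ dual to $\hur$ is surjective, and its kernel is the space of decomposable classes (\cite[Appendix]{MiMo}).
\item[\textbf{(R2)}] The rational Hurewicz homomorphism of a simply connected suspension is surjective in positive degrees.
\item[\textbf{(R3)}] Let $\Phi$ be a finite complex and $c\in H^j(\Phi;\QQ)$, with $j$ odd. Then a non-zero multiple of $c$ is the pullback of the fundamental class along a map $\Phi\rightarrow S^j$. Indeed, by Serre's finiteness theorem $K(\QQ,j)$ is a telescope of self-maps of $S^j$ (see \cite{Se}).
\end{compactitem}

\section{Maps from homotopy pullbacks to finite complexes.}\label{sectionFinite}

The aim of this section is to prove the next theorem, and to deduce from it the existence of enough maps to spheres.

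\begin{thm}\label{finiteTargets}
Let $M$ be the homotopy pullback of maps of finite complexes $E\rightarrow K\leftarrow E'$, with $K$ simply connected. For each $n$ there is a map from $\Sigma(M_+)$ to a finite complex which is surjective on $\widetilde{H}^i(-;A)$, for all $i\leq n$ and all abelian groups $A$.
\end{thm}

\begin{rem}
The suspension is needed. The generator of $H^2(\Omega S^3;\QQ)$ is not nilpotent, so it is not pulled back from a finite complex.
\end{rem}

Until the end of the proof, $K$ is a simply connected finite complex. We work in the $\infty$-categories of spaces and of spectra, so all limits and colimits are homotopy limits and colimits.

\subsection{Ind-finite local systems.}\mbox{}\\[0.2cm]
\indent A \textit{local system} of pointed spaces, or of spectra, on $K$ is a functor from the $\infty$-groupoid $K$ to pointed spaces, or to spectra. Limits and colimits of local systems are computed pointwise. A local system $T$ of pointed spaces is \textit{compact} if $\Map(T,-)$ preserves filtered colimits.

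\begin{defi}
A local system of pointed spaces is \textit{finite} if its values are finite complexes. It is \textit{ind-finite} if it is a filtered colimit of finite local systems.
\end{defi}

\begin{lemma}\label{compact}
The following local systems of pointed spaces are compact.
\begin{compactitem}
\item[\textbf{i.}] Every finite local system.
\item[\textbf{ii.}] The local system $x\mapsto \Sigma((F_x)_+)$, where $F_x$ is the homotopy fibre over $x$ of a map $f:E\rightarrow K$ from a finite complex.
\end{compactitem}
\end{lemma}

\begin{proof}
Filtered colimits of spaces commute with pullbacks. By induction on cells, they commute with limits indexed by any finite complex. If $T$ is as in \textit{i} and $S$ is as in \textit{ii}, then
$$\Map(T,T')\simeq\lim_{x\in K}\Map_*(T(x),T'(x)),\qquad \Map(S,T')\simeq\lim_{e\in E}\Omega T'(f(e)).$$
Both expressions preserve filtered colimits in $T'$.
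\end{proof}

\begin{lemma}\label{closure}
The class of ind-finite local systems contains the constant ones, and it is closed under finite products and all small colimits.
\end{lemma}

\begin{proof}
A pointed CW complex is the filtered colimit of its finite pointed subcomplexes, so constant systems are ind-finite. The product of two finite systems is finite, and the product preserves filtered colimits in each variable. This gives the closure under finite products.

Let $\mathcal{F}$ be the full subcategory of finite local systems. Its objects are compact by Lemma \ref{compact}. Therefore the extension of the inclusion to $\mathrm{Ind}(\mathcal{F})$ by filtered colimits is fully faithful (\cite[Proposition 5.3.5.11]{HTT}). Its essential image is the class of ind-finite systems, which is thus closed under filtered colimits.

A diagram $T'\leftarrow T\rightarrow T''$ in $\mathrm{Ind}(\mathcal{F})$ is a filtered colimit of diagrams of the same shape in $\mathcal{F}$ (\cite[Proposition 5.3.5.15]{HTT}). Since $\mathcal{F}$ is closed under pushouts, so is the class of ind-finite systems. Finally, a full subcategory that contains the initial object and is closed under pushouts and filtered colimits is closed under all small colimits.
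\end{proof}

\subsection{Local systems of infinite loop spaces.}\mbox{}\\[0.2cm]
\indent We use two facts about geometric realizations, that is, colimits of simplicial objects. First, the colimit of a diagram $D$ indexed by a small category is the geometric realization of its simplicial replacement
\begin{equation}\label{replacement}
[q]\longmapsto\coprod_{i_0\rightarrow\cdots\rightarrow i_q}D(i_0).
\end{equation}
See \cite{BK} for diagrams of spaces, and \cite{R} for diagrams in an arbitrary model category. Second, the restriction of $\Omega^\infty$ to connective spectra preserves geometric realizations (\cite[Proposition 1.4.3.9]{HA}).

\begin{prop}\label{indfinite}
Let $N$ be a local system of spectra on $K$ whose homotopy groups vanish outside the degrees $1,\ldots,n$. Then $\Omega^\infty N$ is ind-finite.
\end{prop}

\begin{proof}
Let $\mathcal{D}$ be the class of local systems of connective spectra whose image under $\Omega^\infty$ is ind-finite. By Lemma \ref{closure} it contains the constant systems of connective spectra. By the same lemma it is closed under finite sums, which $\Omega^\infty$ takes to products, and under geometric realizations, which $\Omega^\infty$ preserves.

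We claim that the cofibre of a map $N'\rightarrow N''$ between objects of $\mathcal{D}$ is in $\mathcal{D}$. This cofibre is the colimit of the diagram $0\leftarrow N'\rightarrow N''$. In each degree, the simplicial replacement (\ref{replacement}) of this diagram is a finite sum of copies of $N'$ and $N''$, so it lies in $\mathcal{D}$. Hence its geometric realization lies in $\mathcal{D}$, as claimed.

Now we prove that $\tau_{\geq a}N\in\mathcal{D}$ for $1\leq a\leq n+1$, by descending induction on $a$. For $a=n+1$ this system is zero. For $1\leq a\leq n$ there is a cofibre sequence
$$\Sigma^{a-1}H(\pi_aN)\longrightarrow\tau_{\geq a+1}N\longrightarrow\tau_{\geq a}N,$$
where $H$ denotes the Eilenberg--Mac Lane spectrum. The local system of abelian groups $\pi_aN$ is constant because $K$ is simply connected. So the first term is constant, and it is connective because $a\geq 1$. The claim gives the inductive step. The case $a=1$ is the proposition.
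\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{finiteTargets}}]
We may assume that $n\geq 1$. Let $F_x$ be the homotopy fibre of $E\rightarrow K$ over $x$, and let $g:E'\rightarrow K$ be the other map. Consider the local systems
$$S(x)=\Sigma((F_x)_+),\qquad N=\tau_{\leq n}\Sigma^\infty S,$$
and the canonical map $\eta:S\rightarrow\Omega^\infty N$. The values of $S$ are connected, so $\Omega^\infty N$ is ind-finite by Proposition \ref{indfinite}. Since $S$ is compact by Lemma \ref{compact}, $\eta$ factors as
$$S\longrightarrow T\longrightarrow\Omega^\infty N$$
with $T$ finite. Pulling back along $g$ and taking colimits in pointed spaces, we obtain a map
\begin{equation}\label{toPhi}
\Sigma(M_+)\simeq\colim_{E'}g^*S\longrightarrow\colim_{E'}g^*T=\Phi.
\end{equation}
By induction on the cells of $E'$, the space $\Phi$ is a finite complex.

A class $c\in\widetilde{H}^i(\Sigma(M_+);A)$ is represented by a map of local systems on $E'$ from $g^*S$ to the constant system $\Omega^\infty\Sigma^iHA$. If $i\leq n$, its adjoint $\Sigma^\infty g^*S\rightarrow\Sigma^iHA$ factors through $\tau_{\leq n}\Sigma^\infty g^*S=g^*N$. Hence the map representing $c$ factors through $g^*\eta$, and therefore through $g^*T$. This says that $c$ is pulled back along (\ref{toPhi}).
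\end{proof}

\subsection{Maps to spheres.}

\begin{defi}
Let $X$ be a connected space and $k\geq 1$.
\begin{compactitem}
\item[\textit{1.}] We say that $X$ is \textit{detected by spheres} if every $c\in H^j(X;\QQ)$ with $j\geq 1$ has a non-zero rational multiple which is the pullback of the fundamental class along a map
$$X\longrightarrow S^j\ \text{ if $j$ is odd},\qquad X\longrightarrow\Omega S^{j+1}\ \text{ if $j$ is even}.$$
\item[\textit{2.}] A class $c\in H^j(X;\QQ)$ with $j\geq 1$ is \textit{$k$-spherical} if a non-zero rational multiple of $\Sigma^kc$ is the pullback of the fundamental class along a map $\Sigma^kX\rightarrow S^{j+k}$.
\end{compactitem}
\end{defi}

The $k$-spherical classes of degree $j$ form a vector subspace, since pulling back the fundamental class is a homomorphism on the group $[\Sigma^kX,S^{j+k}]$. A $k$-spherical class is $l$-spherical for all $l\geq k$. If $X$ is detected by spheres, then all its classes of positive degree are $1$-spherical.

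\begin{cor}\label{detected}
Let $M$ be as in Theorem \ref{finiteTargets}. Then every component $X$ of $M$ is detected by spheres.
\end{cor}

\begin{proof}
Let $c\in H^j(X;\QQ)$ with $j\geq 1$. The space $\Sigma X$ is a homotopy retract of $\Sigma(M_+)$. By Theorem \ref{finiteTargets}, $\Sigma c$ is the pullback of a class $c'\in H^{j+1}(\Phi;\QQ)$ along a map $\Sigma X\rightarrow\Phi$ to a finite complex, which we may take to be connected.

If $j$ is even, we apply (R3) to $c'$ and take the adjoint of $\Sigma X\rightarrow\Phi\rightarrow S^{j+1}$.

Assume that $j+1=2m$. Since the Chern character is a rational isomorphism for finite complexes, there is a map $\Phi\rightarrow BU(d)$, for some $d$, which pulls $\mathrm{ch}_m$ back to a non-zero multiple of $c'$. The adjoint map $X\rightarrow\Omega BU(d)\simeq U(d)$ pulls the cohomology suspension of $\mathrm{ch}_m$ back to a non-zero multiple of $c$. We conclude by applying (R3) to this class of odd degree on the finite complex $U(d)$.
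\end{proof}

\begin{lemma}\label{products}
If $c\in H^a(X;\QQ)$ and $c'\in H^b(X;\QQ)$ are $k$-spherical, then so is $cc'$. Moreover, the map $\Sigma^kX\rightarrow S^{a+b+k}$ that witnesses this can be chosen so that its adjoint $X\rightarrow\Omega^kS^{a+b+k}$ is zero on all homotopy groups.
\end{lemma}

\begin{proof}
Let $r$ and $r'$ be witnesses for $c$ and $c'$, and let $\Delta:X\rightarrow X\wedge X$ be the reduced diagonal. Then
$$S^k\wedge X\xrightarrow{\,1\wedge\Delta\,}S^k\wedge X\wedge X\xrightarrow{\,r\wedge 1\,}S^a\wedge S^k\wedge X\xrightarrow{\,1\wedge r'\,}S^{a+b+k}$$
is a witness for $cc'$. Its adjoint factors through $\Delta$. This map is zero on homotopy groups, because the reduced diagonal of $S^i$ is null for $i\geq 1$.
\end{proof}

\begin{lemma}\label{iterated}
Let $B$ be a simply connected space of finite type such that $\Omega B$ is detected by spheres. Then all rational classes of positive degree on $\Omega^k_0B$ are $k$-spherical.
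\end{lemma}

\begin{proof}
Let $j\geq 1$, and let $\varphi$ be a homomorphism from $\pi_j\Omega^k_0B=\pi_{j+k-1}\Omega B$ to $\QQ$. By (R1) and the hypothesis, some map $r:\Omega B\rightarrow\Omega S^{j+k}$ induces a non-zero multiple of $\varphi$ on $\pi_{j+k-1}$. Pulling back the fundamental class along $\Omega^{k-1}r:\Omega^k_0B\rightarrow\Omega^kS^{j+k}$ gives a $k$-spherical class which induces that multiple of $\varphi$. By (R1), the $k$-spherical classes therefore generate the algebra $H^*(\Omega^k_0B;\QQ)$. The result follows from Lemma \ref{products}.
\end{proof}

\section{Realization of self-equivalences.}\label{sectionRealization}

We now show that maps to spheres yield enough self-equivalences. The result is the following theorem, whose proof occupies the whole section.

\begin{thm}\label{realization}
A space $Z$ satisfies the finite index condition in each of the following cases.
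\begin{compactitem}
\item[\textbf{i.}] $Z=\Omega^k_0B$ with $k\geq 1$, where $B$ is simply connected of finite type and $\Omega B$ is detected by spheres.
\item[\textbf{ii.}] $Z=\Sigma^lX$ with $l\geq 1$, where $X$ is connected, its integral homology groups are finitely generated, and all its rational classes of positive degree are $l$-spherical.
\end{compactitem}
\end{thm}

\subsection{Reduction to two statements.}\mbox{}\\[0.2cm]
\indent Let $Z$ be as in the theorem. It is a simple space of finite type. Fix $n$, and set $P=Z^{(n)}$ and $\Gamma=[Z,P]$. We identify $[P,P]$ with $\Gamma$ by (\ref{bijection}), so that the identity of $P$ corresponds to $p$.

The sets $[Z,Z]$ and $[Z,Z^{(j)}]$ are groups, through the loop multiplication of the target in case \textit{i}, and through the comultiplication of the source in case \textit{ii}. We write this operation as $f\cdot g$, to distinguish it from composition. Put
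$$h_j=\pi_j\ \text{ in case \textit{i}},\qquad h_j=H_j(-;\ZZ)\ \text{ in case \textit{ii}}\qquad(j\geq 1).$$
In both cases $h_j(f\cdot g)=h_j(f)+h_j(g)$. We denote by $L_j$ the quotient of $h_jZ$ by its torsion.

For $1\leq j\leq n+1$, let $\Gamma_j$ be the kernel of $\Gamma\rightarrow[Z,Z^{(j-1)}]$. Thus $\Gamma_1=\Gamma$ and $\Gamma_{n+1}$ is trivial. The fibration $K(\pi_jZ,j)\rightarrow Z^{(j)}\rightarrow Z^{(j-1)}$ gives an exact sequence of groups
\begin{equation}\label{exact}
H^j(Z;\pi_jZ)\xrightarrow{\ \iota_j\ }[Z,Z^{(j)}]\longrightarrow[Z,Z^{(j-1)}].
\end{equation}
For $j\leq n$, the quotient $\Gamma_j/\Gamma_{j+1}$ embeds in the image of $\iota_j$, so it is a finitely generated abelian group. Consequently every subgroup of $\Gamma$ is finitely generated.

Consider the subgroups
\begin{align*}
\Gamma^0&=\{\delta\in\Gamma\ :\ h_j(\delta)=0\text{ for }1\leq j\leq n\},\\
D&=\{\lambda\in[Z,Z]\ :\ h_j(\lambda)=0\text{ for all }j\geq 1\},
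\end{align*}
and let $\Lambda\subset\Gamma^0$ be the image of $D$ under $\lambda\mapsto p\circ\lambda$. If $\lambda\in D$, then $\id\cdot\lambda$ induces the identity on every $h_j$, so it is a self-equivalence of $Z$.

\begin{lemma}\label{reduction}
Assume that
\begin{compactitem}
\item[\textbf{a.}] $\Lambda$ has finite index in $\Gamma^0$, and
\item[\textbf{b.}] the image of $\Aut(Z)$ in $\prod_{j=1}^n\GL(L_j)$ has finite index.
\end{compactitem}
Then the image $H$ of $\Aut(Z)$ in $G=\Aut(P)$ has finite index.
\end{lemma}

\begin{proof}
Let $G^0$ be the normal subgroup of $G$ which acts trivially on $h_1,\ldots,h_n$. As a subset of $\Gamma$, it is contained in the coset $p\cdot\Gamma^0$. Since $\Gamma^0$ is finitely generated, it has only finitely many subgroups with the same index as $\Lambda$. Their intersection $\Lambda_0$ has finite index in $\Gamma^0$.

Let $\alpha\in G^0$. Define $\theta:\Gamma\rightarrow\Gamma$ by $\theta(\delta)=\delta\circ\alpha$ in case \textit{i}, and by $\theta(\delta)=\alpha\circ\delta$ in case \textit{ii}. In both cases $\theta$ is an automorphism of the group $\Gamma$ which preserves $\Gamma^0$. Hence $\theta(\Lambda)\supset\Lambda_0$. For $\lambda\in D$ we have
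$$\alpha\cdot\theta(p\circ\lambda)=
\begin{cases}
(\id\cdot\lambda)^{(n)}\circ\alpha&\text{in case \textit{i}},\\
\alpha\circ(\id\cdot\lambda)^{(n)}&\text{in case \textit{ii}}.
\end{cases}$$
Thus $\alpha\cdot\Lambda_0$ is contained in $H\circ\alpha$ in the first case, and in $\alpha\circ H$ in the second. Finitely many cosets $\alpha\cdot\Lambda_0$ with $\alpha\in G^0$ cover $G^0$. It follows that $H\cap G^0$ has finite index in $G^0$.

The group $G/G^0$ embeds in $\prod_{j=1}^n\Aut(h_jZ)$, and the map from this product to $\prod_{j=1}^n\GL(L_j)$ has finite kernel. By \textit{b}, the image of $H$ in $G/G^0$ has finite index. The two conclusions together prove the lemma.
\end{proof}

\subsection{Maps that are trivial on homotopy or homology.}

\begin{prop}\label{unipotent}
The subgroup $\Lambda$ has finite index in $\Gamma^0$.
\end{prop}

\begin{proof}
The filtration $\Gamma^0\cap\Gamma_j$ has finitely generated abelian quotients. So it suffices to prove the following: if $1\leq j\leq n$ and $\delta\in\Gamma^0\cap\Gamma_j$, then a positive power of $\delta$ agrees modulo $\Gamma_{j+1}$ with an element of $\Lambda\cap\Gamma_j$.

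Write $\pi=\pi_jZ$. By (\ref{exact}), the image of $\delta$ in $[Z,Z^{(j)}]$ is $\iota_j(c)$ for some $c\in H^j(Z;\pi)$. Let $C\subset H^j(Z;\pi)$ be the subgroup of classes whose image under $\iota_j$ comes from an element of $D$. Such an element of $D$ maps into $\Lambda\cap\Gamma_j$, so we must show that a positive multiple of $c$ lies in $C$. Equivalently, the image $c_\QQ$ of $c$ in
$$H^j(Z;\pi)\otimes\QQ\cong H^j(Z;\QQ)\otimes\pi$$
must lie in the subspace $C_\QQ$ spanned by $C$.

Elements of $C$ arise as follows. Let $V$ be a $(j-1)$-connected space with $\pi_jV=\ZZ$ and fundamental class $u\in H^j(V;\ZZ)$. Suppose that a composite $Z\xrightarrow{r}V\xrightarrow{s}Z$ is in $D$, and that $s$ takes the generator of $\pi_jV$ to $g\in\pi$. The image of this composite in $[Z,Z^{(j)}]$ is $\iota_j(r^*u\otimes g)$. Hence $r^*u\otimes g\in C$.

\smallskip
\noindent\textit{Case i.} Since $\delta$ is zero on $\pi_j$, the class $c$ vanishes on the image of $\hur$. By (R1), $c_\QQ$ is a sum of terms $c'c''\otimes g$, where $c'$ and $c''$ are rational classes of positive degree and $g\in\pi=\pi_{j+k}B$. By Lemmas \ref{iterated} and \ref{products}, there is a map $r:Z\rightarrow V=\Omega^kS^{j+k}$ which is zero on all homotopy groups and for which $r^*u$ is a non-zero multiple of $c'c''$. Then $\Omega^kg\circ r\in D$, and so $c'c''\otimes g\in C_\QQ$.

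\smallskip
\noindent\textit{Case ii.} The map induced by $\delta$ on $H_j$ is the composite of $c:H_j(Z;\ZZ)\rightarrow\pi$ with $\hur$, and it is zero. Therefore $c_\QQ$ is a sum of terms $c'\otimes g$, where $c'\in H^j(Z;\QQ)$ and $g\in\pi$ satisfies $\hur(g)=0$. By hypothesis there is a map $r:Z\rightarrow V=S^j$ for which $r^*u$ is a non-zero multiple of $c'$. Then $g\circ r\in D$, and so $c'\otimes g\in C_\QQ$.
\end{proof}

\subsection{Congruence subgroups.}\mbox{}\\[0.2cm]
\indent It remains to verify hypothesis \textit{b} of Lemma \ref{reduction}. If $L$ is a free abelian group of finite rank and $d\geq 1$, we denote by $\GL(L,d)$ the group of automorphisms of $L$ that are congruent to the identity modulo $d$. It has finite index in $\GL(L)$.

\begin{lemma}\label{productOfLoops}
Let $W=(\Omega S^{j+1})^m$ with $j\geq 1$. Let $\phi:W\rightarrow W$ induce an automorphism of $\pi_jW=\ZZ^m$ and the identity on $\pi_{2j}W\otimes\QQ$. Then $\phi$ is an equivalence.
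\end{lemma}

\begin{proof}
The rational homotopy of $W$ is concentrated in degrees $j$ and $2j$. Filter $H^*(W;\QQ)$ by the powers of its augmentation ideal. By (R1), the associated graded algebra is free graded commutative on the dual of $\pi_*W\otimes\QQ$. By hypothesis, in a suitable basis $\phi^*$ acts on the generators by an integral matrix with integral inverse. So it acts bijectively on the lattice spanned by the monomials. It follows that the determinant of $\phi^*$ on each $H^q(W;\QQ)$ is $\pm 1$.

The integral homology groups of $W$ are free of finite rank. Hence $\phi$ is an isomorphism on integral homology. Since $W$ is a connected $H$-space, $\phi$ is an equivalence.
\end{proof}

\begin{prop}\label{linearLoops}
Let $B$ be a simply connected space of finite type such that $X=\Omega B$ is detected by spheres. Let $j\geq 1$, and let $L$ be the quotient of $\pi_jX$ by its torsion. For some $d\geq 1$, every element of $\GL(L,d)$ is induced by a self-equivalence of $X$ which is the identity on $\pi_iX$ for $i<j$.
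\end{prop}

\begin{proof}
Choose elements $g_1,\ldots,g_m$ of $\pi_jX=\pi_{j+1}B$ that give a basis of $L$. By (R1) and the hypothesis, there are maps $r_a:X\rightarrow\Omega S^{j+1}$, for $1\leq a\leq m$, such that $r_a$ takes $g_a$ to a non-zero element of $\pi_j\Omega S^{j+1}=\ZZ$ and takes $g_b$ to zero for $b\neq a$. If $j$ is odd, we choose them to factor through $S^j$. After composing with loops on self-maps of $S^{j+1}$, we may assume that $(r_a)_*g_a=d$ for a positive integer $d$ independent of $a$. Put
$$W=(\Omega S^{j+1})^m,\qquad r=(r_1,\ldots,r_m):X\longrightarrow W.$$
The map $r$ is zero on $\pi_{2j}\otimes\QQ$. Indeed, if $j$ is even then $\pi_{2j}W$ is finite, and if $j$ is odd then $r$ factors through $(S^j)^m$.

Write a given element of $\GL(L,d)$ as $1+dU$, where $U=(U_{ba})$ is an integral matrix. Let $g'_a=\sum_bU_{ba}g_b\in\pi_{j+1}B$, and define
$$s:W\longrightarrow X,\qquad s(w_1,\ldots,w_m)=(\Omega g'_1)(w_1)\cdots(\Omega g'_m)(w_m).$$
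Using the loop multiplications of $X$ and $W$, form the self-maps
$$f=\id_X\cdot(s\circ r),\qquad\phi=\id_W\cdot(r\circ s).$$
On each homotopy group, $f_*=1+s_*r_*$ and $\phi_*=1+r_*s_*$. In particular $f$ induces $1+dU$ on $L$. It induces the identity below degree $j$, since $W$ is $(j-1)$-connected.

It remains to see that $f$ is an equivalence. The map $\phi$ induces the invertible matrix $1+dU$ on $\pi_jW$, and the identity on $\pi_{2j}W\otimes\QQ$. By Lemma \ref{productOfLoops} it is an equivalence. Then $1-s_*\phi_*^{-1}r_*$ is a two-sided inverse of $f_*=1+s_*r_*$ on every homotopy group of $X$.
\end{proof}

\begin{prop}\label{linearSuspensions}
Let $Z$ be as in case \textit{ii} of Theorem \ref{realization}, and let $j\geq 1$. For some $d\geq 1$, every element of $\GL(L_j,d)$ is induced by a self-equivalence of $Z$ which is the identity on $H_i(Z;\ZZ)$ for $i\neq j$.
\end{prop}

\begin{proof}
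By (R2), the elements of $L_j$ given by maps $S^j\rightarrow Z$ form a subgroup of finite index. By hypothesis, so do the elements of $\Hom(L_j,\ZZ)$ given by maps $Z\rightarrow S^j$. Choose $t\geq 1$ such that these subgroups contain $tL_j$ and $t\Hom(L_j,\ZZ)$ respectively, and put $d=t^2$.

For any endomorphism $U$ of $L_j$, the endomorphism $dU$ is then induced by a product $\lambda\in[Z,Z]$ of maps that factor through $S^j$. The map $\id\cdot\lambda$ induces $1+dU$ on $L_j$. It induces the identity on the torsion of $H_j(Z;\ZZ)$ and on the homology in all other degrees. If $1+dU$ is invertible, $\id\cdot\lambda$ is therefore a homology equivalence of the simply connected space $Z$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{realization}}]
Hypothesis \textit{a} of Lemma \ref{reduction} is Proposition \ref{unipotent}. To check hypothesis \textit{b}, filter $\prod_{j=1}^n\GL(L_j)$ by the subgroups $\prod_{j=a}^n\GL(L_j)$. It suffices to see that, for each $j$, the self-equivalences of $Z$ acting trivially on $L_1,\ldots,L_{j-1}$ induce a subgroup of finite index of $\GL(L_j)$.

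In case \textit{ii} this follows from Proposition \ref{linearSuspensions}. In case \textit{i} we apply Proposition \ref{linearLoops} in degree $j+k-1$, loop the resulting self-equivalences of $\Omega B$ a further $k-1$ times, and restrict them to $\Omega^k_0B$.
\end{proof}

\section{Spaces determined by their Postnikov sections.}

\subsection{Loop spaces and homotopy pullbacks.}

\begin{thm}\label{mainLoops}
Let $K$ be a connected finite complex with finite fundamental group, and let $k\geq 1$. Then $\SNT(\Omega^k_0K)=\ast$. Moreover, $\SNT(\Sigma^l\Omega^k_0K)=\ast$ for every $l\geq k$.
\end{thm}

\begin{proof}
The universal cover of $K$ is a finite complex with the same $\Omega^k_0$, so we may assume that $K$ is simply connected. The space $\Omega K$ is the homotopy pullback of $\ast\rightarrow K\leftarrow\ast$, and hence it is detected by spheres by Corollary \ref{detected}. By Theorem \ref{realization} \textit{i}, $\Omega^k_0K$ satisfies the finite index condition.

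By Lemma \ref{iterated}, all rational classes of positive degree on $\Omega^k_0K$ are $k$-spherical, and so $l$-spherical for $l\geq k$. By Theorem \ref{realization} \textit{ii}, $\Sigma^l\Omega^k_0K$ satisfies the finite index condition too. Both assertions now follow from Lemma \ref{criterion}.
\end{proof}

\begin{thm}\label{mainPullbacks}
Let $E\rightarrow K\leftarrow E'$ be maps of finite complexes, with $K$ simply connected, and let $X$ be a component of their homotopy pullback. Then $\SNT(\Sigma^lX)=\ast$ for every $l\geq 1$.
\end{thm}

\begin{proof}
The homotopy pullback fibres over the finite complex $E\times E'$ with fibre $\Omega K$. By the Serre spectral sequence its homology groups are finitely generated, and so are those of $X$. By Corollary \ref{detected}, all rational classes of positive degree on $X$ are $1$-spherical. We conclude by Theorem \ref{realization} \textit{ii} and Lemma \ref{criterion}.
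\end{proof}

Taking both maps to be the diagonal $K\rightarrow K\times K$, or taking $E'$ to be a point, gives the following two cases.

\begin{cor}
Let $K$ be a simply connected finite complex. Let $X$ be the free loop space of $K$, or the homotopy fibre of a map from a connected finite complex to $K$. Then $\SNT(\Sigma^lX)=\ast$ for every $l\geq 1$.
\end{cor}

\subsection{Two counterexamples.}\mbox{}\\[0.2cm]
\indent The examples below combine Theorem \ref{MM} with a known obstruction, which also appears in the theory of phantom maps (cf.\ \cite{GM}). We recall its proof.

\begin{lemma}\label{nosplitting}
Every map $\Omega^2S^5\rightarrow\Omega S^4$ is zero on $\pi_3$.
\end{lemma}

\begin{proof}
Suppose that a map induces multiplication by $t\neq 0$ on $\pi_3$. Localize at an odd prime $q$ that does not divide $t$. Then $\Omega S^4\simeq S^3\times\Omega S^7$ (\cite{Se}), so the double suspension $S^3\rightarrow\Omega^2S^5$ has a left inverse. But the $q$-primary part of $\pi_{4q-3}S^3$ is $\ZZ/q$, while that of $\pi_{4q-1}S^5$ is zero (\cite[Chapter XIII]{T}). This is a contradiction.
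\end{proof}

\begin{prop}\label{examples}\mbox{}
\begin{compactitem}
\item[\textbf{i.}] If $X$ is the homotopy fibre of the constant map $S^4\rightarrow S^5$, then $\SNT(\Omega X)\neq\ast$.
\item[\textbf{ii.}] If $k\geq 2$ and $K=S^{k+3}\times(S^{k+1})^3$, then $\SNT(\Sigma\Omega^kK)\neq\ast$.
\end{compactitem}
\end{prop}

\begin{proof}
By Theorem \ref{MM} it suffices to show that the finite index condition fails.

\textit{i.} We have $\Omega X\simeq\Omega^2S^5\times\Omega S^4$, with third Postnikov section $K(\ZZ^2,3)$. A subgroup of finite index of $\GL_2(\ZZ)$ contains a non-trivial power of each elementary matrix. So the finite index condition would give a self-map of $\Omega X$ whose component $\Omega^2S^5\rightarrow\Omega S^4$ is non-zero on $\pi_3$. This contradicts Lemma \ref{nosplitting}.

\textit{ii.} Put $Z=\Sigma\Omega^kK$ and $Y=\Omega^kS^{k+3}$. The circle is a retract of $\Omega^kS^{k+1}$, and $S^4$ is a retract of $\Sigma((S^1)^3)$. Using the two factors of $\Omega^kK=Y\times(\Omega^kS^{k+1})^3$, we obtain maps
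$$\Sigma Y\xrightarrow{\ s\ }Z\xrightarrow{\ \rho\ }\Sigma Y,\qquad S^4\xrightarrow{\ g\ }Z\xrightarrow{\ r\ }S^4$$
such that $\rho\circ s$ and $r\circ g$ are homotopic to the identity, while $r\circ s$ and $\rho\circ g$ are null.

Let $c\in H^4(Z;\ZZ)$ be the pullback along $\rho$ of a generator of $H^4(\Sigma Y;\ZZ)$. With the notation of (\ref{exact}), the element $p\cdot\iota_4(c\otimes g)$ of $[Z,Z^{(4)}]$ defines a self-map $\alpha$ of $Z^{(4)}$. It is the identity on homology below degree $4$, and in degree $4$ it is given by
$$x\longmapsto x+c(x)\hur(g).$$
Since $c(\hur(g))=0$, this homomorphism is invertible, and $\alpha$ is an equivalence by Lemma \ref{hopfian}.

If the finite index condition held, some power $\alpha^t$ with $t\geq 1$ would be induced by a self-map $f$ of $Z$. Then $r\circ f\circ s:\Sigma Y\rightarrow S^4$ would have degree $\pm t$ on $H_4$. Its adjoint, composed with the suspension map $\Omega^2S^5\rightarrow Y$, would contradict Lemma \ref{nosplitting}.
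\end{proof}

\begin{rem}
We have not treated the spaces $\Sigma^l\Omega^k_0K$ in the remaining range $2\leq l<k$.
\end{rem}

\end{document}
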